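\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wsat}{\mathrm{wsat}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}

\title{Weak saturation numbers of complete bipartite graphs via low-rank matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.} The weak saturation number $\wsat(n,F)$ is the least number of edges in an $n$-vertex graph that can be completed to $K_n$ by adding edges one by one, each of them creating a new copy of $F$. We prove that
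$\wsat(2s+j,K_{s,s})=\binom{2s+j}{2}-(j+1)(2s-2)$ for all $0\le j\le s-2$. This confirms a conjecture of Akhmejanova, Vorobyev, and Zhukovskii, and completes the determination of $\wsat(n,K_{s,s})$ for all $n$ and $s$. For $s<t$ and $j\le t-2$, we find $\wsat(s+t+j,K_{s,t})$ up to an additive error $\binom{\min\{t-s,\,j+2\}}{2}$. For $n\ge s+2t-3$, we find $\wsat(n,K_{s,t})$ exactly when $t\le 2s$, and up to an error less than $s^2$ in general. This answers a question of Kronenberg, Martins, and Morrison in the negative. Our main tool is a variety of low-rank matrices whose dimension grows along the saturation process.

\section{Introduction}

For a graph $F$, an $n$-vertex graph $H$ is \emph{weakly $F$-saturated} if it has no copy of $F$, but its non-edges can be added in some order so that each of them lies in a copy of $F$ at the moment when it is added. The smallest number of edges in such a graph is the \emph{weak saturation number} $\wsat(n,F)$. The notion is due to Bollob\'as~\cite{Bol}. His conjecture on its value for cliques was proved by Lov\'asz~\cite{Lov}, Frankl~\cite{Frankl}, Alon~\cite{Alon}, and Kalai~\cite{Kalai84,Kalai85}, in each case by linear algebra.

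For complete bipartite graphs $K_{s,t}$, $s\le t$, the cases $s=1$ and $s=2$ are settled in~\cite{BS,FGJ,MMT}. In the balanced case,
\begin{equation}\label{eq:balanced}
\wsat(n,K_{s,s})=(s-1)\left(n+1-\frac s2\right)\qquad\text{for } n\ge 3s-3.
\end{equation}
This was proved by Kalai~\cite{Kalai85} for $n\ge 4s-4$, and by Kronenberg, Martins, and Morrison~\cite{KMM} in the stated range. For $2\le s<t$ and large $n$, the latter authors showed that
\begin{equation}\label{eq:KMM}
(s-1)(n-t+1)+\binom t2\le \wsat(n,K_{s,t})\le (s-1)(n-s)+\binom t2 ,
\end{equation}
and asked whether the upper bound is tight~\cite[Question 2]{KMM}.

Much less is known when $n=s+t+j$ and $j$ is small. Miralaei, Mohammadian, and Tayfeh-Rezaie~\cite{MMT} solved the case $j=0$. Akhmejanova, Vorobyev, and Zhukovskii~\cite{AVZ} treated $j=1$ for $s\ge3$. They proved that $\wsat(2s+1,K_{s,s})=\binom{2s+1}{2}-(4s-4)$ and that, for $s<t$,
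\begin{equation}\label{eq:AVZ}
\binom{s+t-1}{2}+1\le\wsat(s+t+1,K_{s,t})\le\binom{s+t-1}{2}+2,
\end{equation}
where the lower bound is attained if $\gcd(s,t)=1$. For larger $j$, they bounded $\binom n2-\wsat(n,K_{s,t})$ from above by $4(s+t)-1$ when $j=2$, and by $\frac{19}{12}(j+1)(s+t-1)$ when $3\le j\le\frac23(s+t)-\frac53$. They also conjectured an exact formula for $s=t$ and $2\le j\le s-3$, called there the strong conjecture. Our main result proves it.

\begin{theorem}\label{th:1}
For all $s\ge 2$ and $0\le j\le s-2$,
\[
\wsat(2s+j,K_{s,s})=\binom{2s+j}{2}-(j+1)(2s-2).
\]
\end{theorem}

Together with~\eqref{eq:balanced}, this gives $\wsat(n,K_{s,s})$ for every $n$. The right-hand side can also be written as $\binom{2s-1}{2}+\binom{j+2}{2}$, and in this form the result extends to unbalanced graphs. Throughout the paper, $\binom x2=0$ for $x\le1$.

\begin{theorem}\label{th:2}
Let $2\le s\le t$, $0\le j\le t-2$, and $h=\min\{t-s,\,j+2\}$. Then
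\[
0\le \wsat(s+t+j,K_{s,t})-\binom{s+t-1}{2}-\binom{j+2-h}{2}\le\binom h2 .
\]
In particular, $\wsat(2s+1+j,K_{s,s+1})=\binom{2s}{2}+\binom{j+1}{2}$ for all $0\le j\le s-1$.
\end{theorem}

It follows that, for $n=s+t+j$ and $j\le t-2$,
\begin{equation}\label{eq:second}
(j+1)(s+t-2)\le\binom n2-\wsat(n,K_{s,t})\le (j+1)(s+t-1)+\binom{j+1}{2}.
\end{equation}
So the second-order term is $(j+1)(s+t)+O(j^2)$. The weak conjecture of~\cite{AVZ} predicts $j(s+t)+2t+O(j)$ instead, and is therefore false: fix $j$ and let $t-s$ grow. Theorem~\ref{th:2} also shows that the lower bound in~\eqref{eq:AVZ} is attained whenever $t=s+2$. This explains the three examples $(4,6)$, $(6,8)$, $(8,10)$ found by computer in~\cite{AVZ}.

Our last theorem covers all larger $n$. Let $w(s,t)$ be the sum of the first $t-s-1$ terms of the periodic sequence $1,2,\dots,s-1,1,2,\dots,s-1,\dots$

\begin{theorem}\label{th:3}
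Let $2\le s<t$ and $n\ge s+2t-3$. Then
\begin{equation}\label{eq:th3}
\wsat(n,K_{s,t})\le (s-1)(n-t+1)+\binom t2+w(s,t),
\end{equation}
and the two sides differ by less than $s(s-1)$. If $t\le 2s$, then equality holds, that is,
\[
\wsat(n,K_{s,t})=(s-1)\left(n+1-\frac s2\right)+(t-s)^2 .
\]
\end{theorem}

The upper bound in~\eqref{eq:KMM} is~\eqref{eq:th3} with $(s-1)(t-s-1)$ in place of $w(s,t)$. Hence it is not tight for any $s\ge3$ and $t\ge s+2$. We note that the same term $(t-s)^2$ appears in the formula of Moshkovitz and Shapira~\cite{MS} for a complete bipartite host graph.

\begin{remark}
Two statements in the literature need a correction; we use neither of them. First, the upper bound $\binom n2-j(s+t-2)-2t+3$ in~\cite[Theorem 1.3]{AVZ} contradicts~\eqref{eq:second} when $t-s>\binom{j+2}{2}+1$. The complement of the graph constructed there contains $K_{j+2,\,t-j-3}$. This subgraph is $(j+2)$-connected for $t\ge 2j+5$, which is an obstruction by the same paper. Second, the formula for $\wsat(n,K_{s,s+1})$ in~\cite{KMM} is stated for $n\ge 3s-3$. By Theorem~\ref{th:2}, its correct range is $n\ge 3s-1$.
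\end{remark}

\paragraph{The method: low-rank matrices and a semi-invariant.}
As in~\cite{AVZ}, we delete edges from the complement $G$ of a weakly saturated graph, and look for a quantity that increases at every step. To define it, we assign isotropic vectors in $\C^{2r}$ to the vertices so that adjacent vertices get orthogonal vectors, and consider the variety of the resulting Gram matrices. When an edge is deleted, one of two things happens. Either the vectors can be moved, and the dimension of the variety grows by at least $1$. Or they cannot, and then we pass from $\C^{2r}$ to $\C^{2r+2}$ and gain at least $2s-1$ dimensions. Two general position conditions ensure that the second case occurs at most $j+2$ times. Comparing with the dimension at the end of the process gives the exact bound.

Some ingredients are known. Orthogonal representations in general position were related to connectivity by Lov\'asz, Saks, and Schrijver~\cite{LSS}. Rotating one side of a separator is a standard move in rigidity theory, which Kalai~\cite{Kalai84} connected with weak saturation. The lower bound in Theorem~\ref{th:3} starts from the linear dependencies behind~\eqref{eq:balanced}, see~\cite{Kalai85,KMM}. We count how many of them each step creates, and this leads to a Tur\'an-type problem for set systems.

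\paragraph{Organisation.}
Section~\ref{sc:pre} recalls the erase process and introduces the varieties and the semi-invariant. Theorems~\ref{th:1}, \ref{th:2}, and~\ref{th:3} are proved in Sections~\ref{sc:1}, \ref{sc:2}, and~\ref{sc:3}. Section~\ref{sc:further} lists what remains open.

\section{Erase process and good representations}\label{sc:pre}

We write $n=s+t+j$ and $d=j+1$, and denote the vertex set by $V$. For $X\subseteq V$, we identify $\C^X$ with the space of vectors in $\C^V$ supported in $X$.

\subsection{Erase process}

An edge $e$ of a graph $G$ on $V$ is \emph{$(s,t)$-erasable} if there is a partition $V=A\sqcup B\sqcup S$ with $|A|=s$, $|B|=t$, and $|S|=d-1$, such that $e$ is the only edge of $G$ between $A$ and $B$. We call $(A,B,S)$ a \emph{witness}. The graph $G$ is \emph{$(s,t)$-erasable} if all its edges can be deleted one by one, each being erasable at the moment of its deletion. Erasing an edge is the same as adding it to the complement so that it creates a copy of $K_{s,t}$. Moreover, a smallest graph that can be completed to $K_n$ in this way has no copy of $K_{s,t}$, since an edge of such a copy could be left out. Therefore, as observed in~\cite{AVZ},
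\begin{equation}\label{eq:compl}
\wsat(n,K_{s,t})=\binom n2-\max\{|E(G)|:\ G\text{ is $(s,t)$-erasable}\}.
\end{equation}

Let $D_k$ be the graph on $k$ ordered vertices in which the $i$-th vertex is joined to $\min\{i-1,d\}$ earlier ones. It is $d$-degenerate, and
\begin{equation}\label{eq:D}
|E(D_k)|=dk-\binom{d+1}{2}+\binom{d+1-k}{2}.
\end{equation}

\begin{claim}\label{cl:peel}
Let $X$ and $P$ be disjoint unions of components of $G$. If $G[X]$ is $d$-degenerate and $|P|\in\{s-1,t-1\}$, then all edges of $G[X]$ can be erased.
\end{claim}

\begin{proof}
While $G[X]$ has an edge, it has an edge $\{v,v'\}$ with $\deg v\le d$. Choose a $(d-1)$-set $S$ that avoids $P\cup\{v,v'\}$ and contains all other neighbours of $v$. Then $\{v,v'\}$ is the only edge between $P\cup\{v\}$ and $V\setminus(P\cup\{v\}\cup S)$, and the sizes of these two sets are $s$ and $t$ in some order.
\end{proof}

\subsection{Good representations and their properties}

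In the rest of this section, $s=t\ge2$ and $1\le d\le s-1$. Varieties are complex and quasi-projective, and the words ``open'' and ``closed'' refer to the Zariski topology. We use only basic facts of dimension theory, see~\cite[Chapter 1]{Sh}.

For $r\ge0$, equip $\C^{2r}$ with a non-degenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$. A vector $x$ is \emph{isotropic} if $\langle x,x\rangle=0$. An \emph{$r$-representation} of $G$ is a family $q=(q_v)_{v\in V}$ of isotropic vectors that span $\C^{2r}$ and satisfy $\langle q_u,q_v\rangle=0$ for all $\{u,v\}\in E(G)$. Its Gram matrix $M=(\langle q_u,q_v\rangle)_{u,v\in V}$ is symmetric, has rank $2r$, and vanishes on the diagonal and on the edges of $G$. Conversely, every such matrix comes from an $r$-representation, which is unique up to the orthogonal group $O(2r)$.

For $J\subseteq V$, let $\rk q_J$ be the dimension of the span of $\{q_v: v\in J\}$. For $x\in\C^{2r}$, put
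\[
\hat x=(\langle x,q_v\rangle)_{v\in V}\in\C^V .
\]
The map $x\mapsto\hat x$ is injective. We call $q$ \emph{good} if
\begin{enumerate}
\item[(P1)] $\rk q_J\ge r$ for every set $J$ of $d+1$ vertices;
\item[(P2)] $|\supp\hat x|\ge s$ for every non-zero isotropic $x\in\C^{2r}$.
\end{enumerate}
Let $\cZ_r(G)$ be the set of Gram matrices of good $r$-representations of $G$. Then $\cZ_0(G)=\{0\}$, and (P1) forces $\cZ_r(G)=\varnothing$ for $r>d+1$.

\begin{claim}\label{cl:open}
The set $\cZ_r(G)$ is open in the variety of all symmetric matrices of rank at most $2r$ that vanish on the diagonal and on the edges of $G$.
\end{claim}

\begin{proof}
Having rank exactly $2r$ is an open condition. So is (P1), since $\rk q_J$ is the rank of the rows of $M$ indexed by $J$. Now let $M$ have rank $2r$. A vector $y\in\C^V$ equals $\hat x$ for an isotropic $x$ if and only if the matrix $\left(\begin{smallmatrix}M&y\\ y^{\top}&0\end{smallmatrix}\right)$ has rank at most $2r$. Thus the pairs $(M,[y])$ that violate (P2) form a closed set, where $[y]$ ranges over a projective space. The projection of this set to the first coordinate is closed as well.
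\end{proof}

\subsection{Semi-invariant}

The next lemma is the heart of the proof of Theorem~\ref{th:1}.

\begin{lemma}\label{lm:key}
Let $e$ be an $(s,s)$-erasable edge of $G$, and let $\cZ_r(G)\neq\varnothing$. Then
\[
\dim\cZ_r(G-e)\ge\dim\cZ_r(G)+1\quad\text{or}\quad\dim\cZ_{r+1}(G-e)\ge\dim\cZ_r(G)+2s-1 .
\]
\end{lemma}

\begin{proof}
Let $(A,B,S)$ be a witness for $e=\{a,b\}$, where $a\in A$ and $b\in B$. The variety $\cZ_r(G)$ is cut out of $\cZ_r(G-e)$ by the equation $M_{ab}=0$. Suppose that the first inequality fails. Then an irreducible component of $\cZ_r(G)$ of maximum dimension is also a component of $\cZ_r(G-e)$. Remove from it all the other components of $\cZ_r(G-e)$. We get a non-empty irreducible set $\cC\subseteq\cZ_r(G)$ that is open in $\cZ_r(G-e)$ and satisfies $\dim\cC=\dim\cZ_r(G)$.

Fix $M\in\cC$ and a representation $q$ with Gram matrix $M$. By Claim~\ref{cl:open} and the openness of $\cC$, we have the following.
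\begin{itemize}
\item[$(*)$] Let $q(z)$ be a continuous deformation of $q=q(0)$ in which all vectors stay isotropic and the ends of every edge of $G-e$ stay orthogonal. Then $\langle q_a(z),q_b(z)\rangle=0$ for all small $z$.
\end{itemize}

\paragraph{Step 1: two consequences of $(*)$.} First,
\begin{equation}\label{eq:noiso}
\text{no non-zero isotropic $x$ has }\supp\hat x\subseteq A\text{ or }\supp\hat x\subseteq B.
\end{equation}
Indeed, suppose that $\supp\hat x\subseteq A$; the other case is symmetric. By (P2), $\hat x(a)\ne0$. Replace $q_b$ by $q_b+zx$. This vector is isotropic, because $x$ is isotropic and $\hat x(b)=0$. Its products with the other vectors $q_v$ change only for $v\in A$, and $b$ has no neighbours in $A$ in the graph $G-e$. But its product with $q_a$ is $z\hat x(a)$, which contradicts $(*)$.

Second, $q_a$ and $q_b$ are linearly dependent modulo the span of $\{q_v:v\in S\}$. Otherwise, there are vectors $x,y$ orthogonal to this span with $\hat x(a)=\hat y(b)=1$ and $\hat x(b)=\hat y(a)=0$. The operator $\Omega u=\langle y,u\rangle x-\langle x,u\rangle y$ is skew-adjoint, so $\exp(z\Omega)$ is an isometry. It fixes $q_v$ for every $v\in S$. Apply it to the vectors $q_v$ with $v\in B$. The products inside $A\cup S$ and inside $B\cup S$ do not change, whereas $\langle q_a,\exp(z\Omega)q_b\rangle=z+O(z^2)$. This again contradicts $(*)$.

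Now (P1), applied to $S\cup\{a,b\}$, gives
\begin{equation}\label{eq:rkS}
\rk q_S\ge r-1 .
\end{equation}
In particular, $r\le |S|+1=d$. So the space $N=\{x\in\C^{2r}:\supp\hat x\subseteq A\cup B\}$ satisfies
\begin{equation}\label{eq:N}
\dim N=2r-\rk q_S\le r+1\le d+1\le s .
\end{equation}

\paragraph{Step 2: two new coordinates.} Equip $\C^{2r}\oplus\C^2$ with the form
\[
\langle(x,\alpha,\beta),(x',\alpha',\beta')\rangle=\langle x,x'\rangle+\alpha\beta'+\beta\alpha'.
\]
For $f\in\C^A$ and $g\in\C^B$, let $q'_v=(q_v,g(v),f(v))$. The Gram matrix of $q'$ is
\[
M'=M+fg^{\top}+gf^{\top}.
\]
It differs from $M$ only at pairs joining $A$ to $B$, so it vanishes on the diagonal and on the edges of $G-e$. The products of $(x,\alpha,\beta)$ with the vectors $q'_v$ form the vector $\hat x+\alpha f+\beta g$. We show that $q'$ is a good $(r+1)$-representation of $G-e$ for all $(f,g)$ outside a proper closed subset of $\C^A\times\C^B$.

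\emph{The vectors $q'_v$ span the whole space.} If not, then $\hat x+\alpha f+\beta g=0$ for some $x\in N$ and $(\alpha,\beta)\ne(0,0)$. Suppose that $\beta=0$. Then $f$ lies in $\{\hat x:x\in N\}\cap\C^A$. This space has dimension at most $1<s$ by~\eqref{eq:noiso}, because every two-dimensional complex space contains a non-zero isotropic vector. The case $\alpha=0$ is symmetric. If $\alpha\beta\neq0$, we scale so that $\alpha=1$. Then $(f,g)$ is a rational function of $(x,\beta)\in N\times\C$, and $\dim N+1\le s+1<2s$.

\emph{Property (P1).} Let $|J|=d+1$. There is nothing to prove if $\rk q_J\ge r+1$, so let $\rk q_J=r$. The linear dependencies among the vectors $q_v$, $v\in J$, form a space of dimension $d+1-r$. By~\eqref{eq:rkS}, those supported in $S$ form a space of dimension at most $d-r$. Hence some dependency $c\in\C^J$ has a non-zero coefficient in $A\cup B$. For generic $(f,g)$, one of the sums $\sum_vc(v)f(v)$ and $\sum_vc(v)g(v)$ is non-zero. Then $c$ is not a dependency of $q'$, and $\rk q'_J\ge r+1$.

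\emph{Property (P2).} Fix a set $T$ of $s-1$ vertices. Suppose that $(x,\alpha,\beta)\neq0$ satisfies
\[
\langle x,x\rangle+2\alpha\beta=0\qquad\text{and}\qquad\supp(\hat x+\alpha f+\beta g)\subseteq T.
\]
Since $q$ is good, $(\alpha,\beta)\ne(0,0)$. By symmetry and scaling, we may assume that $\alpha=1$.

If $\beta=0$, then $f=-\hat x$ on $A\setminus T$, and $x$ belongs to the closed cone of isotropic vectors with $\supp\hat x\subseteq A\cup T$. By~\eqref{eq:noiso}, the $|T\setminus A|$ linear equations $\hat x(v)=0$, $v\in T\setminus A$, cut this cone down to $\{0\}$. So its dimension is at most $|T\setminus A|=|A\setminus T|-1$. Hence the restriction of $f$ to $A\setminus T$ lies in a proper closed subset of $\C^{A\setminus T}$.

If $\beta\ne0$, then $\beta=-\langle x,x\rangle/2$. We have $f=-\hat x$ on $A\setminus T$ and $g=-\hat x/\beta$ on $B\setminus T$. So the restriction of $(f,g)$ to $(A\cup B)\setminus T$ is a rational function of $x$. As $\supp\hat x\subseteq A\cup B\cup T$, inequality~\eqref{eq:N} confines $x$ to a linear space of dimension at most $s+|T\cap S|$. But
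\[
|(A\cup B)\setminus T|=s+1+|T\cap S| ,
\]
so $(f,g)$ again lies in a proper closed subset. There are finitely many sets $T$, and (P2) follows.

\paragraph{Step 3: counting dimensions.} Consider the triples $(M,f,g)\in\cC\times\C^A\times\C^B$ with $M'\in\cZ_{r+1}(G-e)$. They form an open set by Claim~\ref{cl:open}, and a non-empty one by Step~2. Its dimension is thus $\dim\cC+2s$. It remains to show that every fibre of the map $(M,f,g)\mapsto M'$ on this set has dimension at most $1$.

Fix $M'$ and a representation of it. The set of vectors $\hat y$ with $y$ isotropic is a closed cone that depends only on $M'$. It contains $f$ and $g$, which correspond to the isotropic vectors $(0,1,0)$ and $(0,0,1)$. By (P2), every non-zero vector of this cone that lies in $\C^A$ has a non-zero coordinate at $a$. So the cone meets $\C^A$ in finitely many lines, each parametrised by this coordinate. The same holds for $B$ and $b$. Since $M_{ab}=0$, we also have $f(a)g(b)=M'_{ab}$. This leaves at most a one-dimensional set of pairs $(f,g)$, and each of them determines $M$.
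\end{proof}

Define
\[
\Phi(G)=\max\bigl\{\dim\cZ_r(G)-r(2s-2):\ \cZ_r(G)\ne\varnothing\bigr\}.
\]
Taking $r=0$ shows that $\Phi(G)\ge0$. Either alternative of Lemma~\ref{lm:key} gives the following.

\begin{corollary}\label{cor:inv}
If $e$ is an $(s,s)$-erasable edge of $G$, then $\Phi(G-e)\ge\Phi(G)+1$.
\end{corollary}

\section{Proof of Theorem~\ref{th:1}}\label{sc:1}

Here $n=2s+d-1$ and $d\le s-1$. By~\eqref{eq:compl}, we must show that the maximum number of edges in an $(s,s)$-erasable graph is $d(2s-2)$.

\subsection{Upper bound}

Let $G$ be the disjoint union of a copy of $D_{s+d}$ on a set $X$ and a copy of $D_{s-1}$ on a set $Y$. By Claim~\ref{cl:peel}, we can erase the edges inside $X$ using $P=Y$. We then erase the edges inside $Y$, using any $s-1$ vertices of $X$ as $P$. By~\eqref{eq:D}, the graph has $dn-d(d+1)=d(2s-2)$ edges.

\subsection{Lower bound}

Let $G$ be an $(s,s)$-erasable graph with $m\ge1$ edges, and let $G_0$ be the edgeless graph on $V$. By Corollary~\ref{cor:inv}, $m\le\Phi(G_0)$. The maximum in the definition of $\Phi(G_0)$ is then attained at some $r$ with $1\le r\le d+1$.

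The isotropic vectors in $\C^{2r}$ form a cone of dimension $2r-1$. So the $r$-representations of $G_0$ form a variety of dimension at most $(2r-1)n$. The group $O(2r)$ has dimension $r(2r-1)$, acts freely on this variety, and preserves Gram matrices. Hence $\dim\cZ_r(G_0)\le(2r-1)(n-r)$, and
\[
m\le\varphi(r):=(2r-1)(n-r)-r(2s-2).
\]
For $r\le d\le s-1$, we have $\varphi(r+1)-\varphi(r)=2s+2d-4r-1>0$. Therefore,
\[
m\le\varphi(d+1)=(2d+1)(2s-2)-(d+1)(2s-2)=d(2s-2).
\]
This completes the proof.

\section{Proof of Theorem~\ref{th:2}}\label{sc:2}

Put $\tau=t-s$, so that $h=\min\{\tau,d+1\}$. We use the identity
\begin{equation}\label{eq:id}
\binom n2-dn+\binom{d+1}{2}=\binom{n-d}{2}=\binom{s+t-1}{2}.
\end{equation}

\subsection{Upper bound}

Take a copy of $D_{s+d}$ on $X$ and a disjoint copy of $D_{t-1}$ on $Y$. If $1\le\tau\le d$, choose $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|=d+1-\tau$ and $|Y'|=\tau$, and add all edges between $X'$ and $Y'$. In all cases, the graph has at least $dn-d(d+1)+h(d+1-h)$ edges.

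To erase an edge $\{x,y\}$ with $x\in X'$ and $y\in Y'$, take $S=(X'\cup Y')\setminus\{x,y\}$. Then $|S|=d-1$, $|Y\setminus S|=s$, and $|X\setminus S|=t$, so these sets form a witness. Once all such edges are gone, Claim~\ref{cl:peel} erases the edges inside $X$, and then those inside $Y$, as in Section~\ref{sc:1}. By~\eqref{eq:compl} and~\eqref{eq:id},
\begin{align*}
\wsat(n,K_{s,t})&\le\binom{s+t-1}{2}+\binom{d+1}{2}-h(d+1-h)\\
&=\binom{s+t-1}{2}+\binom{d+1-h}{2}+\binom h2 .
\end{align*}

\subsection{Lower bound}

We reduce to the balanced case by adding $\tau$ vertices, an idea from~\cite{KMM,MS}. Let $G$ be an $(s,t)$-erasable graph on $n$ vertices. The disjoint union of $G$ and $D_\tau$ has $2t+j$ vertices, and it is $(t,t)$-erasable. Indeed, we first erase the edges of $G$, adding the $\tau$ new vertices to the set $A$ of every witness. We then erase the edges of $D_\tau$ by Claim~\ref{cl:peel}, with $t-1$ vertices of $G$ as $P$.

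Since $j\le t-2$, Theorem~\ref{th:1} gives $|E(G)|+|E(D_\tau)|\le d(2t-2)$. By~\eqref{eq:D}, this is equivalent to
\[
|E(G)|\le dn-\binom{d+1}{2}-\binom{d+1-h}{2}.
\]
The required bound follows from~\eqref{eq:compl} and~\eqref{eq:id}.

\section{Proof of Theorem~\ref{th:3}}\label{sc:3}

Again $\tau=t-s$, and now $\tau\ge1$.

\subsection{Upper bound}

We modify the construction behind~\eqref{eq:KMM} by removing edges from its clique of size $t-1$. Write $\tau-1=p(s-1)+\rho$ with $0\le\rho<s-1$. Take the following pairwise disjoint sets of vertices:
\begin{itemize}
\item $P$ and $Y$ of size $s$, and $Y'$ of size $s-1$;
\item $X_0$ and $C_0$ of size $\rho$;
\item $X_i$ and $C_i$ of size $s-1$, for $1\le i\le p$.
\end{itemize}
They contain $s+2t-3\le n$ vertices in total. Put $Q=P\cup X_0\cup\dots\cup X_p$, $C=C_0\cup\dots\cup C_p$, and $V_0=Q\cup Y$. Then $|Q|=t-1$, $|C|=\tau-1$, and $|V_0|=s+t-1$. Let $T_0$ consist of $X_0$ and $s-1-\rho$ vertices of $P$, and let $T_i=X_i$ for $i\ge1$. The sets $T_i$ are disjoint and have size $s-1$.

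The graph $H$ has the following edges:
\begin{itemize}
\item all pairs inside $V_0$, except the pairs inside $Y$ and, for each $i$, the pairs inside $T_i$ that meet $X_i$;
\item all edges between $C_i$ and $T_i$, for each $i$;
\item $s-1$ edges to $Y$ from each vertex outside $V_0\cup C$, including the vertices of $Y'$.
\end{itemize}
The number of non-edges inside $Q$ is $p\binom{s-1}{2}+\binom\rho2+\rho(s-1-\rho)=(s-1)(\tau-1)-w(s,t)$. Hence
\begin{align*}
|E(H)|&=\binom{t-1}{2}-(s-1)(\tau-1)+w(s,t)+s(t-1)+(s-1)(n-s-t+1)\\
&=(s-1)(n-t+1)+\binom t2+w(s,t).
\end{align*}

We complete $H$ to $K_n$ by the following rule. If an $s$-set $A$ has $t-1$ common neighbours, and a vertex outside $A$ is adjacent to all but one of the vertices of $A$, then the missing edge can be added.
\begin{enumerate}
\item For $i=0,1,\dots,p$ in turn, we do the following. For every $u\in P\setminus T_i$, the set $A=T_i\cup\{u\}$ is complete to $V_0\setminus A$. So we can join $C_i$ to all of $P$. Now $P\cup X_i$ is complete to the $(t-1)$-set $(V_0\setminus(P\cup X_i))\cup C_i$. Using sets $A$ made of one vertex of $X_i$ and $s-1$ vertices of $P$, we add the missing edges between $X_i$ and $P$, and then those inside $X_i$. At the end, $Q$ is a clique.
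\item Every $s$-set $A\subseteq Q$ is now complete to $V_0\setminus A$, so we can join $C$ to all of $Q$. The set $Y$ is complete to $Q$, so we can join $Y'$ to all of $Y$.
\item We join $C$ to $Y'$. Here $A$ consists of a vertex of $C$ and $s-1$ vertices of $Y$, and it is complete to $Q$.
\item We join $Y'$ to $Q$. Here $A$ consists of a vertex of $Y'$ and $s-1$ vertices of $Q$, and it is complete to $Y\cup C$.
\item We add the edges inside $Y$. Here $A$ consists of a vertex of $Y$ and $s-1$ vertices of $Q$, and it is complete to $(Q\setminus A)\cup Y'$.
\end{enumerate}
Now $V_0$ is a clique on $s+t-1$ vertices, and every other vertex has at least $s-1$ neighbours in it. The rule adds all remaining edges to $V_0$, and then all edges outside $V_0$. This proves~\eqref{eq:th3}.

\subsection{Lower bounds}

We first reduce the problem to one about set systems. Given sets $A_1,\dots,A_R\subseteq V$, write $A_J=\bigcup_{i\in J}A_i$. For $Q\subseteq V$ and $0\le k\le R$, let
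\[
\kappa_k(Q)=\max_{J\subseteq[k]}\bigl(|J|-|A_J\setminus Q|\bigr).
\]

\begin{lemma}\label{lm:sets}
Let $R=n-s+1$. There are $s$-sets $A_1,\dots,A_R$ and $(t-1)$-sets $B_1,\dots,B_R$, with $A_k\cap B_k=\varnothing$ for all $k$, such that
\begin{enumerate}
\item[(i)] $|A_J|\ge|J|+s-1$ for every non-empty $J\subseteq[R]$;
\item[(ii)] $\kappa_R(Q)=\tau$ for every $(t-1)$-set $Q$;
\item[(iii)] $\wsat(n,K_{s,t})\ge(s-1)\left(n+1-\frac s2\right)+\sum_{k=1}^R(\tau-\delta_k)$, where $\delta_k=\kappa_{k-1}(B_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L\subseteq\C^V$ be a generic subspace of dimension $R$, and let $L_X=L\cap\C^X$. Then $\dim L_X=\max\{|X|-s+1,0\}$. For an $s$-set $A$, the space $L_A$ is spanned by a vector $f_A$ with support $A$, and these vectors span $L$. Write $f\cdot g=fg^{\top}+gf^{\top}$. Let $W$ be the space of matrices with zero diagonal in the span of $\{f\cdot g: f,g\in L\}$. If $|A\cap A'|=1$, then $f_A\cdot f_{A'}$ has exactly one non-zero diagonal entry. So the $n$ diagonal conditions are independent, and
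\begin{equation}\label{eq:W}
\dim W=\binom{R+1}{2}-n=\binom n2-(s-1)\left(n+1-\frac s2\right).
\end{equation}

Take an $(s,t)$-erasable graph with the maximum number $m$ of edges. While erasing it, we maintain subspaces $U\subseteq L$ and $W'\subseteq W$, both initially zero. When an edge $\{a,b\}$ is erased with a witness $(A,B,S)$, where $b\in B$, we add $f_A$ to $U$ and $f_A\cdot L_B$ to $W'$.

This edge did not join the two sides of any earlier witness, so all matrices in the old $W'$ vanish at $(a,b)$. Thus $f_A\cdot g$ can lie in the old $W'$ only if $g(b)=0$. In particular, every step increases $\dim W'$ by at least $1$.

Suppose now that $f_A$ is not in the old $U$, and that $f_A\cdot g$ is in the old $W'$. Then the images of $f_A$ and $g$ in $\C^V/U$ have zero symmetric product, and hence $g\in U$. Since $\dim L_B=\tau+1$, such a step increases $\dim W'$ by at least
\[
1+\tau-\dim(U\cap\C^{B\setminus\{b\}}).
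\]
We write down the pair $(A,B\setminus\{b\})$ at each such step.

If $U\ne L$ when all edges are erased, we continue as follows. Choose an $s$-set $A$ with $f_A\notin U$ and a $(t-1)$-set $B'$ disjoint from it. Add $f_A$ to $U$ and $f_A\cdot L_{B'}$ to $W'$, and write down $(A,B')$. By the same argument, $\dim W'$ increases by at least $\tau-\dim(U\cap\C^{B'})$. We repeat this until $U=L$.

Let $(A_1,B_1),\dots,(A_R,B_R)$ be the resulting pairs. The vectors $f_k=f_{A_k}$ form a basis of $L$, which gives (i). With $U_k=\operatorname{span}\{f_1,\dots,f_k\}$, we have shown that
\begin{equation}\label{eq:count}
m+\sum_{k=1}^R\bigl(\tau-\dim(U_{k-1}\cap\C^{B_k})\bigr)\le\dim W .
\end{equation}

The pairs $(A_k,B_k)$ and all the numbers $\dim(U_k\cap\C^Q)$ can be taken to be the same for all $L$ in a dense open subset of the Grassmannian. The linearly independent tuples in $\prod_k\C^{A_k}$ that span such an $L$ form a non-empty open set. So we may assume that the entries $f_k(v)$, $v\in A_k$, are algebraically independent. Then the rank of $f_1,\dots,f_k$ restricted to $V\setminus Q$ is the size of a maximum matching in the incidence graph between $A_1,\dots,A_k$ and $V\setminus Q$. By the defect form of Hall's theorem, $\dim(U_k\cap\C^Q)=\kappa_k(Q)$. For $k=R$ this gives (ii), and (iii) follows from~\eqref{eq:compl}, \eqref{eq:W}, and~\eqref{eq:count}.
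\end{proof}

Since $(s-1)(n-t+1)+\binom t2=(s-1)(n+1-\frac s2)+\binom{\tau+1}{2}$, it remains to compare
\[
\Sigma:=\sum_{k=1}^R(\tau-\delta_k)
\]
with $\binom{\tau+1}{2}+w(s,t)$. Let $x_k=\max_{|Q|=t-1}\kappa_k(Q)$. Then $x_0=0$, $x_R=\tau$, $x_k-x_{k-1}\in\{0,1\}$, and $\delta_k\le x_{k-1}$. Call $k$ a \emph{record} if $x_k>x_{k-1}$. There are $\tau$ records, and $o_k=k-x_k$ is the number of non-records up to $k$. Counting in two ways the pairs made of a non-record and a later record, we get
\begin{equation}\label{eq:pairs}
\sum_{k\text{ record}}o_k=\sum_{k\text{ non-record}}(\tau-x_{k-1}).
\end{equation}
By the definition of $x_k$, for every $k$ there is a set $J_k\subseteq[k]$ with
\begin{equation}\label{eq:J}
|J_k|\ge x_k\qquad\text{and}\qquad|A_{J_k}|\le t-1+|J_k|-x_k .
\end{equation}
Namely, take a set $J$ that attains the maximum. If $k$ is a record, then $k\in J_k$.

\subsubsection{Lower bound for $t\le 2s$}

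\begin{claim}\label{cl:record}
If $t\le 2s$ and $k$ is a record, then $\delta_k\le o_k$.
\end{claim}

\begin{proof}
Choose $J'\subseteq[k-1]$ with $\delta_k=|J'|-|A_{J'}\setminus B_k|$, and let $I=J'\cap J_k$. Then
\[
\delta_k\le (k-|J_k|)+|I|-|A_I\setminus B_k| .
\]
So it suffices to prove that $|I|-|A_I\setminus B_k|\le|J_k|-x_k$. This is clear if $I=\varnothing$. Otherwise, note that $A_I\cap B_k\subseteq A_{J_k}\setminus A_k$ and $A_k\subseteq A_{J_k}$. By (i) and~\eqref{eq:J},
\[
|I|-|A_I\setminus B_k|\le|A_I\cap B_k|-(s-1)\le|A_{J_k}|-(2s-1)\le(t-2s)+|J_k|-x_k .\qedhere
\]
\end{proof}

By Claim~\ref{cl:record} and~\eqref{eq:pairs},
\[
\Sigma\ge\sum_{k\text{ record}}(\tau-o_k)+\sum_{k\text{ non-record}}(\tau-x_{k-1})=\tau^2 .
\]
For $\tau\le s$, we have $w(s,t)=\binom\tau2$ and $\binom{\tau+1}{2}+\binom\tau2=\tau^2$. So~\eqref{eq:th3} is an equality.

\subsubsection{Lower bound for all $t$}

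Let $\nu_k$ be the size of a maximum matching in the incidence graph between $A_1,\dots,A_{k-1}$ and the vertices of $A_k$. We first show that, for every $J\subseteq[R]$,
\begin{equation}\label{eq:nu}
\sum_{k\in J}\nu_k\ge s|J|-\frac s2|A_J| .
\end{equation}
Fix $k\in J$. In the incidence graph, keep only the sets $A_i$ with $i\in J$, and then keep $s-1$ edges at every vertex of $A_k$ that has more. By (i), each $A_i$ meets $A_k$ in at most $s-1$ vertices. So the remaining bipartite graph has maximum degree at most $s-1$. By K\H{o}nig's theorem, it has a matching that contains at least a $1/(s-1)$ fraction of its edges. Hence a vertex that lies in $\ell$ of the sets $A_i$, $i\in J$, contributes at least
\[
\frac1{s-1}\sum_{i=0}^{\ell-1}\min\{i,s-1\}\ge\ell-\frac s2
\]
to the left-hand side of~\eqref{eq:nu}. Summing over the vertices of $A_J$ proves~\eqref{eq:nu}.

As $B_k$ avoids $A_k$, we have $\delta_k\le k-1-\nu_k$. Therefore, $x_{k-1}-\delta_k\ge\max\{0,\,\nu_k-o_{k-1}\}$. Also, by~\eqref{eq:pairs},
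\[
\Sigma=\binom{\tau+1}{2}+\sum_{k\text{ record}}o_k+\sum_{k=1}^R(x_{k-1}-\delta_k).
\]
Let $k^*$ be the first index with $o_{k^*}=s$. It exists because $o_R=n-t+1>s$. In the last two sums, the indices contribute as follows.
\begin{itemize}
\item Each of the $\tau-x_{k^*}$ records after $k^*$ contributes at least $s$.
\item A record $k\le k^*$ contributes at least $\nu_k$, since $o_k=o_{k-1}$.
\item A non-record $k\le k^*$ contributes at least $\nu_k-o_{k-1}$. Here $o_{k-1}$ takes each of the values $0,\dots,s-1$ once.
\end{itemize}
Applying~\eqref{eq:nu} to $J_{k^*}$ and using~\eqref{eq:J}, we get $\sum_{k\le k^*}\nu_k\ge sx_{k^*}-\frac s2(t-1)$. Consequently,
\[
\Sigma\ge\binom{\tau+1}{2}+s\tau-\frac s2(t-1)-\binom s2=\binom{\tau+1}{2}+\frac{s\tau}{2}-s(s-1).
\]
Since $w(s,t)\le s(\tau-1)/2$, the two sides of~\eqref{eq:th3} differ by less than $s(s-1)$. The proof of Theorem~\ref{th:3} is complete.

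\section{Discussions and remaining questions}\label{sc:further}

The value of $\wsat(n,K_{s,t})$ is now known for all $n$ when $t-s\le1$. We have not determined it in two ranges.

The first range is $t\ge s+2$ and $s+t<n<s+2t-3$, where Theorem~\ref{th:2} leaves a gap of $\binom h2$. For $t=s+2$, this gap equals $1$. Neither bound is always tight, as~\eqref{eq:AVZ} shows, and already for $j=0$ the answer depends on $\gcd(s,t)$. On the other hand, by Theorem~\ref{th:3}, the upper bound is tight when $t\le 2s$ and $j\ge t-3$. It would be interesting to know whether it is tight whenever $t\le2s$ and $j\ge 2(t-s)-2$.

The second range is $t>2s\ge6$ and $n\ge s+2t-3$. Here we expect the error term in Theorem~\ref{th:3} to be unnecessary.

\begin{conjecture}
For all $2\le s<t$ and $n\ge s+2t-3$, equality holds in~\eqref{eq:th3}.
\end{conjecture}

The conjecture is true for $t\le 2s$ by Theorem~\ref{th:3}, and for $s=2$ by~\cite{MMT}. In general, it would follow from the inequality $\Sigma\ge\binom{\tau+1}{2}+w(s,t)$ for all set systems as in Lemma~\ref{lm:sets}.

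Finally, our proof of Theorem~\ref{th:1} does not produce a matroid on the edges of $K_n$. So it leaves open the question from~\cite{AVZ} of whether the weak saturation rank of Terekhov and Zhukovskii~\cite{TZ} is smaller than the weak saturation number in this range.

\end{document}
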